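# A necessary and sufficient criterion for the truncated moment problem on commutative algebras, and its optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto, Ghasemi, Infusino and Kuhlmann stated a sufficient condition for a linear functional on a subspace of a commutative algebra to have a representing measure on a non-compact set $K$ of characters. We replace it by a necessary and sufficient condition, a transfinite iteration of $K$-positivity. The criterion applies in their setting, and to every subspace and every closed $K$ when the algebra is countably generated. We also show that their theorem needs a correction, determine the exact correction, and extend the corrected theorem to supports that are not locally compact. Finally, we prove that the iteration cannot be stopped at any countable stage. Already in degree two in countably many nonnegative variables, the set of moment functionals is not Borel. The same holds for the set of realizable pair correlations of point processes.

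## 1. Introduction

Let $A$ be a unital commutative real algebra and $X(A)$ its character space, with the topology of pointwise convergence. Let $\emptyset\ne K\subseteq X(A)$, let $B\subseteq A$ be a linear subspace, and let $L:B\to\mathbb R$ be linear. We view elements of $A$ as functions on $K$, and all inequalities between functions are pointwise on $K$.

The functional $L$ is *$K$-positive* if $b\ge0$ implies $L(b)\ge 0$. A *representing measure* is a finite positive Radon measure $\mu$ on $K$ such that every $b\in B$ is integrable and $L(b)=\int b\,d\mu$. We write $g=o(p)$ if, for every $\varepsilon>0$, we have $|g|\le\varepsilon p$ outside some compact subset of $K$. For $f:K\to[0,\infty]$ put
$$L_0(f)=\sup\{L(b): b\in B,\ b\le f\}\in[0,\infty].$$
Thus $L$ is $K$-positive exactly when $L_0(0)=0$. We abbreviate "lower semicontinuous" to lsc.

### 1.1 Previous results

The main theorem of Curto, Ghasemi, Infusino and Kuhlmann [CGIK, Theorem 2.8], also quoted in [CI], assumes:

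> **(H)** $K$ is closed and non-compact, $p\in A\setminus B$, $p\ge1$, the space $B_p=B+\mathbb Rp$ contains $1$ and generates $A$, and $b/p$ is bounded for every $b\in B$.

It asserts that $L$ has a representing measure if it has a $K$-positive extension to $B_p$. It is modelled on the truncated Riesz–Haviland theorem of Curto and Fialkow [CF].

Under (H), each element of $A$ is bounded on each closed set $\{p\le M\}$, so these sets are compact. Hence (H) forces $K$ to be locally compact and $\sigma$-compact, which excludes $\mathbb R^{\mathbb N}$.

The assertion is not correct as stated. Take
$$A=\mathbb R[X],\quad K=\mathbb R,\quad B=\operatorname{span}\{1,X,X^2,X^4\},\quad p=2+X^3+X^4 .$$
Then (H) holds, and $\sum_{i\le4} c_iX^i\mapsto c_0+c_4$ is $K$-positive on $B_p$. Its restriction $L$ to $B$ has $L(X^2)=0$ and $L(X^4)=1$, so it has no representing measure. The proof in [CGIK] loses the integral of $b/p$ over the boundary of a compactification. Applications in which $b=o(p)$ for all $b\in B$ are not affected by this.

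The strongest related results that I know are these.

- For $\dim B<\infty$, Blekherman and Fialkow [BF] characterize moment functionals by the core variety.
- Kuna, Lebowitz and Speer [KLS] characterize the first two correlation functions of point processes having finite local third moments; see also [CI].
- Lachièze-Rey and Molchanov [LM, Theorem 2.6] treat an upward directed space $B\ni1$, together with a given lsc "regularity modulus" $p$ that outgrows $B$ off compact sets. They show that a representing measure with $\int p\,d\mu\le r$ exists if and only if $L_0(p)\le r$.
- For the full problem $B=A$, there are Haviland theorems in infinitely many variables [GKM, IKKM1] and existence theorems under trace or nuclearity conditions [IKKM2].

### 1.2 The criterion

A *weight sequence* for $B$ is a sequence of continuous functions $1\le w_1\le w_2\le\cdots$ on $K$ such that every $b\in B$ satisfies $|b|\le cw_m$ for some $c$ and $m$. Fix one. Let $M(L)$ be the set of representing measures that integrate every $w_m$. Let $\mathcal I$ be the set of all functions $f:K\to[0,\infty)$ with $f\le cw_m$ for some $c$ and $m$.

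Starting from $L_0$, define $L_\xi:\mathcal I\to[0,\infty]$ for all countable ordinals by
$$L_{\xi+1}(f)=\sup\Big\{\inf_k L_\xi(f_k): f_k\in\mathcal I,\ f_k\downarrow f\text{ pointwise}\Big\},$$
and $L_\lambda=\sup_{\xi<\lambda}L_\xi$ at limit ordinals $\lambda$.

Recall that $K$ is *$\mathcal K$-analytic* if $K=\bigcup_{\sigma\in\mathbb N^{\mathbb N}}\Phi(\sigma)$ for an upper semicontinuous, compact-valued map $\Phi$. All $\sigma$-compact spaces and all analytic subsets of Polish spaces are $\mathcal K$-analytic.

**Theorem A.** *Let $K$ be $\mathcal K$-analytic and let $(w_m)$ be a weight sequence for $B$. The following are equivalent.*

- **(a)** $M(L)\neq\emptyset$.
- **(b)** $L_\xi(0)=0$ *for every countable ordinal $\xi$.*
- **(c)** *There is an lsc $p:K\to(0,\infty]$ with $\inf p>0$, $w_m=o(p)$ for all $m$, and $L_0(p)<\infty$.*

*Moreover, for every lsc $f\in\mathcal I$, with $\inf\emptyset=\infty$,*
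$$\sup_{\xi<\omega_1}L_\xi(f)=\inf_{\mu\in M(L)}\int f\,d\mu. \tag{1}$$

The space $B$ need not contain $1$, be directed, or generate $A$. Condition (b) involves no unknown extension of $L$ and no unknown modulus. The theorem covers the following cases.

1. **Countably generated $A$, any $B$, any closed $K$.** Here $K$ is Polish. Take $w_m=1+|b_1|+\dots+|b_m|$, where $(b_j)$ spans $B$. Then $M(L)$ is the set of all representing measures.
2. **Arbitrary $A$ under (H).** Take $w_m=p$. Then (b) is necessary and sufficient for a representing measure that integrates $p$.
3. **Point processes.** Let $K$ be the Polish space of configurations $\eta$ on a locally compact second countable Hausdorff space, and let $B$ be the polynomials of degree at most $d$ with compactly supported continuous coefficients. Take $w_m=1+\eta(\varphi_m)^d\in B$, where the $\varphi_m$ are increasing cutoff functions, eventually equal to $1$ on each compact set. Then (b) characterizes realizability with no assumption on higher moments.

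### 1.3 Positive extensions

For a subspace $E\subseteq A$ containing $1$, put $E_+=\{e\in E:e\ge0\}$ and
$$E^\circ=\{b\in E:\ \exists e\in E_+\ \ \forall\delta>0\ \ \exists c\ge0,\quad |b|\le\delta e+c\}.$$
This is a subspace containing $1$.

**Theorem B.** *Let $A$ be arbitrary, $K$ closed, and $\Lambda:E\to\mathbb R$ a $K$-positive linear functional. Suppose that $D\subseteq E_+$ is nonempty and upward directed, and that $\sup_D\Lambda<\infty$. Suppose that for every $M>0$, each element of some generating set of $A$ is bounded on $\{u\le M\}$ for some $u\in D$.*

*Then $\Lambda|_{E^\circ}$ has a representing measure $\mu$ with $\int e\,d\mu\le\Lambda(e)$ for all $e\in E_+$.*

The case $D=\{p\}$ is the corrected theorem of [CGIK], and we show that the correction is exact when $1\in B$. Infinite families $D$ give truncated Riesz–Haviland theorems for countably generated algebras and for algebras generated by nuclear spaces (Section 4).

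### 1.4 Optimality

Let $P_d$ be the space of polynomials of degree at most $d$ in $X_1,X_2,\dots$. Its algebraic dual is a Polish space under pointwise convergence.

**Theorem C.** *Let $K$ be closed with $\mathbb N_0^{\mathbb N}\subseteq K\subseteq[0,\infty)^{\mathbb N}$. Let $B=P_2$ and $w_m=1+X_1^2+\dots+X_m^2$.*

1. *The set of functionals having a representing measure is complete analytic, hence not Borel. The same is true for $B=P_4$ and $K=\mathbb R^{\mathbb N}$. It is also true, in the vague topology, for the set of pairs $(\rho_1,\rho_2)$ of locally finite first and second factorial moment measures of point processes on $\mathbb R^n$.*
2. *For every countable ordinal $\xi$ there is a functional $L$ on $P_2$ with $L(1)=1$ and $L_\xi(0)=0$ that has no representing measure.*

For a fixed $p$, the set $\{L:L_0(p)<\infty\}$ is $F_\sigma$. So no countable list of dominating functions or regularity moduli can characterize solvability of these problems.

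**Credit and novelty.** The implication (c)⇒(a), and hence the one-function case of Theorem B, is essentially [LM, Theorem 2.6]. Section 2 extends that argument, which goes back to [KLS] and to Choquet's adapted spaces, to families of functions. The proof of (b)⇒(c) adapts the proof of Choquet's capacitability theorem [Ch]. Related dualities for nonlinear functionals and convex sets are due to Bartl and Kupper [BK] and to Delbaen [De]. When $K$ is Polish and one element of $B$ serves as every weight, (a)⇔(b) could also be extracted from [De]. To my knowledge, criterion (b), formula (1), the general form of Theorem B, and Theorem C are new.

## 2. A representation lemma

A *majorant system* for $B$ is a convex set $\mathcal P$ of lsc functions $K\to[0,\infty]$ with two properties:

- Some member of $\mathcal P$ has positive infimum.
- For each $b\in B\cup\{1\}$ and $\varepsilon>0$ there is a compact $C\subseteq K$ such that, for every open $U\supseteq C$, some $p\in\mathcal P$ satisfies $|b|\le\varepsilon p$ on $K\setminus U$.

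**Lemma 1.** *Let $A$, $B$, $K$ be arbitrary and let $\mathcal P$ be a majorant system. If $R=\sup_{p\in\mathcal P}L_0(p)<\infty$, then $L$ has a representing measure $\mu$ with $\int p\,d\mu\le R$ for all $p\in\mathcal P$.*

*Proof.* Let $W$ be the vector lattice of continuous functions on $K$ whose absolute values are dominated by finite sums of functions $|b|$, $b\in B\cup\{1\}$. Put
$$\pi(f)=\inf\{t>0: f\le tp\text{ for some }p\in\mathcal P\}\qquad(f\in W).$$
Convexity of $\mathcal P$ makes $\pi$ sublinear. It is also finite. Indeed, given $b$, take $C$ for $\varepsilon=1$ and a neighbourhood $U$ of $C$ on which $b$ is bounded. Then $|b|\le p+\text{const}$ for some $p\in\mathcal P$, and constants are dominated by a multiple of a member of $\mathcal P$.

We have $L\le R\pi$ on $B$. In particular, $L(b)$ depends only on the function $b|_K$. By Hahn–Banach, $L$ extends to a linear functional $\Lambda\le R\pi$ on $W$. Since $\pi(f)=0$ for $f\le0$, this extension is positive.

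The space $K$ is completely regular. So the restriction of $\Lambda$ to $C_b(K)=C(\beta K)$ is given by a Radon measure $\bar\mu$ on the Stone–Čech compactification $\beta K$.

Take $C$ for $b=1$ and a given $\varepsilon$. For compact $H\subseteq\beta K\setminus C$, choose a continuous $\varphi:\beta K\to[0,1]$ equal to $1$ on $H$ and to $0$ near $C$. Then $\varphi|_K\le\varepsilon p$ for some $p\in\mathcal P$, so $\bar\mu(H)\le R\varepsilon$. Thus $\bar\mu(\beta K\setminus C)\le R\varepsilon$. It follows that $\bar\mu$ is carried by a $\sigma$-compact subset of $K$. It therefore defines a finite Radon measure $\mu$ on $K$ representing $\Lambda$ on $C_b(K)$.

Now take $C$ for $b\in B$ and $\varepsilon$. For all large $M$, the open set $U=\{|b|<M\}$ contains $C$. Hence $(|b|-M)^+\le\varepsilon p$ for some $p\in\mathcal P$. This shows that $\Lambda((|b|-M)^+)\to0$ as $M\to\infty$. Therefore
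$$\Lambda(b^\pm)=\lim_{M\to\infty}\Lambda(b^\pm\wedge M)=\int b^\pm\,d\mu ,$$
and $\mu$ represents $L$.

Finally, each $p\in\mathcal P$ is the supremum of the directed family of all $f\in C_b(K)$ with $0\le f\le p$. Each such $f$ has integral at most $R$. Since $\mu$ is Radon, $\int p\,d\mu\le R$. ∎

## 3. Proof of Theorem A

Write $L_*=\sup_{\xi<\omega_1}L_\xi$.

**Step 1: $L_*$ is continuous along decreasing sequences.**

Constant sequences show that $L_\xi\le L_{\xi+1}$. Each $L_\xi$ is monotone, by induction: if $f\le g$ and $f_k\downarrow f$, then $f_k\vee g\downarrow g$.

For fixed $f$, the nondecreasing map $\xi\mapsto L_\xi(f)$ from $\omega_1$ to $[0,\infty]$ is eventually constant. Given $f_k\downarrow f$ in $\mathcal I$, choose a countable $\xi$ with $L_\xi(f_k)=L_*(f_k)$ for all $k$. Then $\inf_kL_*(f_k)\le L_{\xi+1}(f)\le L_*(f)$. Hence
$$f_k\downarrow f\quad\Longrightarrow\quad L_*(f_k)\downarrow L_*(f). \tag{2}$$

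**Step 2: the inequality $\le$ in (1).**

Let $\mu\in M(L)$. For $f\in\mathcal I$ let $J(f)$ be the inner integral, that is, the supremum of $\int g\,d\mu$ over Borel functions $0\le g\le f$. If $b\le f$, then $b^+\le f$. So $L_0\le J$.

Suppose $f_k\downarrow f$ in $\mathcal I$. Choose Borel functions $0\le g_k\le f_k$ with $\int g_k\,d\mu\ge J(f_k)-1/k$. They are dominated by one integrable function $cw_m$, and $\limsup g_k\le f$. The reverse Fatou lemma gives $\inf_k J(f_k)\le J(f)$. By induction, $L_\xi\le J$ for all $\xi$.

This proves $\le$ in (1). Taking $f=0$ gives (a)⇒(b).

**Step 3: construction of a modulus.**

Let $f\in\mathcal I$ be lsc with $L_*(f)<t<\infty$. We construct an lsc function $p\ge f$ such that
$$\inf p>0,\qquad w_m=o(p)\ \text{ for all }m,\qquad L_0(p)\le t. \tag{3}$$

Let $\Phi$ witness that $K$ is $\mathcal K$-analytic. For $\tau\in\mathbb N^{\mathbb N}$ put
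$$\Phi_n(\tau)=\bigcup\{\Phi(\sigma):\sigma_i\le\tau_i\text{ for }i\le n\},\qquad \Phi_\infty(\tau)=\bigcup\{\Phi(\sigma):\sigma_i\le\tau_i\text{ for all }i\}.$$
Then $\Phi_0(\tau)=K$. The set $\Phi_n(\tau)$ depends only on $\tau_1,\dots,\tau_n$, and it increases to $\Phi_{n-1}(\tau)$ as $\tau_n\to\infty$. By upper semicontinuity, $\Phi_\infty(\tau)$ is compact. Moreover,
$$\text{every open }U\supseteq\Phi_\infty(\tau)\text{ contains }\Phi_n(\tau)\text{ for all large }n. \tag{4}$$
To see this, note that $\{\sigma:\Phi(\sigma)\subseteq U\}$ is open and contains the compact set $\{\sigma:\sigma\le\tau\}$. It therefore contains a uniform neighbourhood of that set for the usual metric on $\mathbb N^{\mathbb N}$. Since $K$ is Hausdorff, (4) also gives $\bigcap_n\overline{\Phi_n(\tau)}=\Phi_\infty(\tau)$.

We now choose numbers $\varepsilon_m>0$ and sequences $\tau^m\in\mathbb N^{\mathbb N}$. List the pairs $(m,n)\in\mathbb N\times\mathbb N_0$ in a sequence in which $(m,n)$ precedes $(m,n+1)$. Starting from $f$, add one function for each pair:

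- for $(m,0)$, add $\varepsilon_mw_m$;
- for $(m,n)$ with $n\ge1$, add $w_m\mathbf 1_{\Phi_{n-1}(\tau^m)\setminus\Phi_n(\tau^m)}$.

The added function decreases to $0$ as $\varepsilon_m\downarrow0$, respectively as $\tau^m_n\to\infty$. By (2), we can choose this parameter so that the running sum still has $L_*$-value less than $t$. Consequently $L_0(f+q_N)<t$ for every $N$, where
$$q_N=\sum_{m\le N}w_m\big(\varepsilon_m+\mathbf 1_{K\setminus\Phi_N(\tau^m)}\big).$$

Put $C_m=\Phi_\infty(\tau^m)$ and
$$q=\sum_{m\ge1}w_m\big(\varepsilon_m+\mathbf 1_{K\setminus C_m}\big),\qquad p=f+\tfrac12q .$$
Then $p$ is lsc and $p\ge\varepsilon_1/2$. Off the compact set $C_m\cup\dots\cup C_{m+r-1}$ we have $q\ge rw_m$. So $w_m=o(p)$.

To finish (3), it suffices to show that every $b\in B$ with $b\le p$ satisfies $b\le f+q_N$ for some $N$.

Define $\bar q_N$ like $q_N$, but with each $\Phi_N(\tau^m)$ replaced by its closure. Then $\bar q_N$ is lsc, $\bar q_N\le q_N$, and $\bar q_N\uparrow q$. Since $b<f+q$ everywhere, the open sets $U_N=\{b<f+\bar q_N\}$ increase to $K$.

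Choose positive integers $m,r$ with $|b|\le rw_m$. Choose $N_0$ with $C_m\cup\dots\cup C_{m+r-1}\subseteq U_{N_0}$. By (4), there is $N\ge\max(N_0,m+r)$ such that $\Phi_N(\tau^j)\subseteq U_{N_0}$ for $m\le j<m+r$. On $U_{N_0}$ we have $b<f+q_N$. Off $U_{N_0}$ we have $q_N\ge rw_m\ge b$. This proves (3).

**Step 4: conclusion.**

If $p$ satisfies (3), then $\{p\}$ is a majorant system. Lemma 1 gives a representing measure $\mu$ with $\int p\,d\mu\le t$. Since $w_m\le p+\text{const}$, we have $\mu\in M(L)$. This proves (c)⇒(a). Together with Step 3, it also proves $\ge$ in (1). Step 3 with $f=0$ gives (b)⇒(c). ∎

**Remark.** The hypothesis on $K$ cannot simply be omitted. Let $K\subset[0,1]$ have outer Lebesgue measure $1$ and inner measure $0$. Let $L(b)=\int_0^1b$ on $\mathbb R[X]$, with $w_m=1$. Step 2 uses only countable additivity, so it applies to the trace of Lebesgue measure on $K$ and gives (b). But a Radon representing measure would have to be Lebesgue measure, which gives mass zero to every compact subset of $K$.

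## 4. Proof of Theorem B, and consequences

*Proof of Theorem B.* Fix $M>0$. Put $H_u=\{x\in K:u(x)\le M\}$ and $C=\bigcap_{u\in D}H_u$.

Consider an ultrafilter on $K$ containing every $H_u$. Each generator has a finite limit along it, and hence so does every element of $A$. These limits define a character, which lies in $C$ because $K$ and the $H_u$ are closed. So the ultrafilter converges to a point of $C$.

It follows that $C$ is compact. It also follows that every open $U\supseteq C$ contains some $H_u$. Otherwise the sets $H_u\setminus U$ would form a filter base, and an ultrafilter refining it would converge to a point of $C\setminus U$.

Let $\mathcal P=\{e\in E_+:\Lambda(e)\le1\}$. This set is convex and contains a positive constant. We check that it is a majorant system for $E^\circ$.

Let $b\in E^\circ$ and $\varepsilon>0$, and let $e$ be as in the definition of $E^\circ$. Choose $\delta>0$ with $\delta\Lambda(e)\le\varepsilon/2$. Then choose $c$ with $|b|\le\delta e+c$, and $M$ with $(c/M)\sup_D\Lambda\le\varepsilon/2$. Use the compact set $C$ belonging to this $M$. For open $U\supseteq C$, choose $u$ with $H_u\subseteq U$. Off $U$ we have
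$$|b|\le\delta e+(c/M)u,$$
and the right side belongs to $\varepsilon\mathcal P$.

For $L=\Lambda|_{E^\circ}$, positivity gives $L_0\le1$ on $\mathcal P$. Lemma 1 yields a representing measure $\mu$ with $\int e\,d\mu\le1$ for all $e\in\mathcal P$. Scaling gives $\int e\,d\mu\le\Lambda(e)$ on $E_+$. ∎

**Corollary 2 (the exact form of the theorem of [CGIK]).** *Assume (H). If $b=o(p)$ for all $b\in B$, then every $L$ with a $K$-positive extension to $B_p$ has a representing measure. If $1\in B$ and some $b\in B$ is not $o(p)$, then some such $L$ has none.*

*Proof.* For the first statement, take $E=B_p$ and $D=\{p\}$. If $b=o(p)$, then $b\in E^\circ$.

For the second, recall that the sublevel sets of $p$ are compact. So there are $\varepsilon>0$ and $x_k\in K$ with $p(x_k)\to\infty$ and $|b(x_k)|\ge\varepsilon p(x_k)$. For $a\in B_p$, define $\Lambda(a)=\lim a(x_k)/p(x_k)$ along a free ultrafilter. Then $\Lambda$ is $K$-positive, $\Lambda(1)=0$ and $\Lambda(b)\ne0$. So $\Lambda|_B$ has no representing measure. ∎

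For $E=A$ we have $E^\circ=A$, since $|a|\le\delta a^2+1/(4\delta)$. Taking $D=\{p\}$, where $p\ge0$ has compact sublevel sets, gives Marshall's generalized Haviland theorem [Ma, Theorem 3.2.2]. Thus Theorem B supplies the link between the two theorems that was sought at the end of [CGIK, Section 2].

**Corollary 3.** *Let a subspace $V$ generate $A$, and let $A_k$ be the span of $1$ and the products of at most $k$ elements of $V$. Let $K$ be closed, $d\ge1$, and let $\Lambda:A_{2d}\to\mathbb R$ be $K$-positive. Then $\Lambda|_{A_{2d-1}}$ has a representing measure in each of the following cases.*

1. *$V$ has countable dimension.*
2. *There is a Hilbertian seminorm $q$ on $V$ such that $\Lambda(v^2)=0$ for $v\in\ker q$, and the sums $\sum_i\Lambda(v_i^2)$ over finite $q$-orthonormal systems are bounded.*
3. *$V$ is a nuclear space and $v\mapsto\Lambda(v^2)$ is continuous.*

*Proof.* Let $E=A_{2d}$. For $1\le k<2d$ we have $|v_1\cdots v_k|\le(\sum_i v_i^{2d})^{k/2d}$. Hence $A_{2d-1}\subseteq E^\circ$, and it remains to find $D$.

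In case 1, let $(v_j)$ span $V$. Take for $D$ the partial sums of $\sum_j2^{-j}v_j^2/(1+\Lambda(v_j^2))$.

In case 2, fix a linear complement $V_1$ of $\ker q$. Let $D$ consist of all finite sums $\sum_i v_i^2+\sum_j z_j^2$, where $(v_i)$ is orthonormal in $V_1$ and $z_j\in\ker q$. At a character $x$, the first sum is the squared norm of the restriction of $x$ to $\operatorname{span}(v_i)$. It therefore increases with that span, so $D$ is directed. The other hypotheses of Theorem B are immediate.

In case 3, $\Lambda(v^2)^{1/2}$ is a continuous Hilbertian seminorm. By nuclearity it has finite trace with respect to another one, which is case 2. ∎

## 5. Proof of Theorem C

We encode a tree in a quadratic moment problem. Each node needs one unit of second factorial moment. Each node other than the root can supply one unit, shared between itself and its parent. The root's demand can then be met only if the tree has an infinite branch.

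### 5.1 The construction

Let $\Sigma$ be the set of finite sequences of positive integers. Write $s\preceq t$ if $s$ is an initial segment of $t$, and write $s^-$ for the parent of $s\ne\emptyset$. A *tree* is a nonempty subset of $\Sigma$ closed under initial segments. The trees form a closed subset of $2^\Sigma$, and those with an infinite branch form a complete analytic set [Ke, Theorem 27.1].

Introduce variables $N_t$ for $t\in\Sigma$, and $h_s,e_s,e'_s$ for $s\in\Sigma\setminus\{\emptyset\}$. Fix positive integers $n_s$ with $\sum_{s\neq\emptyset}4/n_s<1$.

For $s\neq\emptyset$, write $n=n_s$. Let $\alpha_s^+$ be the measure with the following four atoms, all other coordinates being $0$.

| $N_{s^-}$ | $N_s$ | $h_s$ | $e_s$ | $e_s'$ | mass |
|---|---|---|---|---|---|
| $n+1$ | 0 | 1 | 1 | 0 | $1/(n(n+1))$ |
| 0 | 1 | 0 | 1 | 0 | $1/n$ |
| 1 | 0 | 0 | 0 | 1 | $1/n$ |
| 0 | 1 | 1 | 0 | 1 | $1/n$ |

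Let $\alpha_s^-$ be obtained by interchanging the values of $N_{s^-}$ and $N_s$. For a polynomial $b$ of degree at most $2$ in these variables, let $\gamma_t(b)$ be the coefficient of $N_t^2$. Then
$$\int b\,d\alpha_s^+-\int b\,d\alpha_s^-=\gamma_{s^-}(b)-\gamma_s(b). \tag{5}$$
To check this, put $x=N_{s^-}$ and $y=N_s$. The measure $(x-y)\alpha_s^+$ has masses $\frac1n,-\frac1n,\frac1n,-\frac1n$, so it annihilates $1,h_s,e_s,e_s'$. Also $xy=0$ at every atom, and $\int(x^2-y^2)\,d\alpha_s^+=1$.

Let $Z$ consist of the origin and the atoms of all the $\alpha_s^\pm$. Let $F=(F_1,F_2,\dots)$ enumerate all the variables, the forms $1-h_s$, $1-e_s$, $1-e_s'$, and the forms
$$g_s=N_{s^-}+N_s-1-n_sh_s+(n_s+1)(1-e_s),\qquad g_s'=N_{s^-}+N_s-e_s' .$$
The table shows that $F(Z)\subseteq\mathbb N_0^{\mathbb N}$, and that $e_sg_s=e_s'g_s'=0$ on $Z$. If $\mathbf u_t$ is the unit vector of the coordinate $N_t$, then also $F(k\mathbf u_t)\in\mathbb N_0^{\mathbb N}$ for all $k\in\mathbb N$.

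Fix a tree $T$, and put $T'=T\setminus\{\emptyset\}$. For a chain $J\subseteq T'$, define
$$\mu_J=\sum_{s\in J}\alpha_s^++\sum_{s\in T'\setminus J}\alpha_s^-+m_T\delta_0,$$
where $m_T>0$ makes the total mass $1$. A chain contains at most one child of each node, so every variable is bounded on the atoms of $\mu_J$.

For $t\in T$, write $\mu_t$ for $\mu_J$ with $J=\{s:\emptyset\ne s\preceq t\}$. By (5) and telescoping,
$$\ell_T(b)=\int b\,d\mu_t+\gamma_t(b) \tag{6}$$
does not depend on $t\in T$. Define $L_T$ on $P_2$ by
$$L_T(b)=\ell_T(b\circ F).$$
Then $L_T(1)=1$.

The map $T\mapsto L_T$ is continuous. Indeed,
$$\ell_T(b)=b(0)+\gamma_\emptyset(b)+\sum_{s\in T'}\int(b-b(0))\,d\alpha_s^- ,$$
and the series converges uniformly in $T$, because $b$ is bounded on the union of the atoms of all the $\alpha_s^-$.

**Lemma 4.** *If $T$ has an infinite branch, then $L_T$ has a representing measure on $\mathbb N_0^{\mathbb N}$. If $L_T$ has a representing measure on $[0,\infty)^{\mathbb N}$, then $T$ has an infinite branch.*

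*Proof.* Let $J$ be the set of non-root nodes of an infinite branch. Given $b$, choose $t\in J$ so long that $\gamma_r(b)=0$ for all $r\succeq t$. By (5) and (6),
$$\int b\,d\mu_J=\int b\,d\mu_t=\ell_T(b).$$
Hence the image of $\mu_J$ under $F$ represents $L_T$.

Conversely, let a probability measure on $[0,\infty)^{\mathbb N}$ represent $L_T$, and write $\mathbb E$ for its expectation. The coordinates $X_j$ for which $F_j$ is one of our variables form a random vector $z=(N_t,h_s,e_s,e_s')$. It satisfies $\mathbb E\,b(z)=\ell_T(b)$ whenever $\deg b\le2$. For every $j$,
$$\mathbb E(X_j-F_j(z))^2=\ell_T(0)=0.$$
So $F_j(z)\ge0$ almost surely.

Consider the polynomials $e_sg_s$, $e_s'g_s'$, $e(1-e)$ and $e\tilde e$, where $e,\tilde e$ are distinct variables from the family of all $e_s,e_s'$. They are almost surely nonnegative. They vanish on $Z$ and contain no term $N_t^2$, so they have expectation zero. Hence they vanish almost surely. In particular, up to null sets, the $e_s$ and $e_s'$ are indicators of disjoint events. Put $\Omega_s=\{e_s+e'_s=1\}$.

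For $t\in T$ let $I(t)=\{s\in T':s=t\text{ or }s^-=t\}$. Formula (6) gives
$$\mathbb EN_t=\sum_{s\in I(t)}\mathbb E[N_t(e_s+e_s')].$$
Thus $N_t=0$ almost surely outside $\bigcup_{s\in I(t)}\Omega_s$.

Put $Q_t=N_t(N_t-1)$. Since $N_t\in\{0,1\}$ on the atoms of $\mu_t$, formula (6) gives $\mathbb EQ_t=1$ for all $t\in T$. Writing $Q^+$ for the positive part, define for $s\in T'$
$$a_s=\mathbb E[Q_{s^-}^+\mathbf 1_{\Omega_s}],\qquad c_s=\mathbb E[Q_s^+\mathbf 1_{\Omega_s}],$$
and put $c_\emptyset=0$. Then
$$1\le c_t+\sum_{s\in T',\ s^-=t}a_s\qquad(t\in T). \tag{7}$$

On $\{e_s'=1\}$ we have $N_{s^-}+N_s=1$, so $Q_{s^-}^+=Q_s^+=0$. On $\{e_s=1\}$ we have $N_{s^-}+N_s=1+n_sh_s\le n_s+1$, so
$$Q_{s^-}^++Q_s^+\le(N_{s^-}+N_s)\,n_sh_s\le n_s(n_s+1)h_s .$$
Since $\mathbb E[e_sh_s]=1/(n_s(n_s+1))$, we obtain $a_s+c_s\le1$.

By (7), the root has a child $s\in T$ with $a_s>0$. Whenever $a_t>0$, we have $c_t<1$, so (7) gives a child $s\in T$ of $t$ with $a_s>0$. Repeating this produces an infinite branch. ∎

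### 5.2 Proof of part 1

Each set in the statement is analytic. Indeed, the finite measures on a Polish space form a Polish space. Those having the required moments form a Borel subset, on which the moment map is Borel.

For $B=P_2$, completeness follows from Lemma 4 and the continuity of $T\mapsto L_T$.

For degree four, define $L_T'$ on $P_4$ by $L_T'(X^{2\beta})=L_T(X^\beta)$, and let $L'_T$ vanish on monomials having an odd exponent. If a random sequence $(X_j)$ represents $L_T'$, then $(X_j^2)$ represents $L_T$ on $[0,\infty)^{\mathbb N}$. Conversely, if $(Y_j)$ represents $L_T$ there, then $(\pm\sqrt{Y_j})$, with independent fair signs, represents $L_T'$. So $T\mapsto L_T'$ is again a continuous reduction.

For point processes, choose disjoint unit cubes $W_j\subset\mathbb R^n$, and let $\lambda_j$ be Lebesgue measure on $W_j$. Put
$$\rho_1=\sum_jL_T(X_j)\lambda_j,\qquad \rho_2=\sum_{i,j}L_T(X_iX_j-\delta_{ij}X_i)\,\lambda_i\otimes\lambda_j .$$
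This pair depends continuously on $T$. If a point process realizes it, then its counts in the cubes represent $L_T$. If $(X_j)$ represents $L_T$ on $\mathbb N_0^{\mathbb N}$, then placing $X_j$ independent uniform points in each $W_j$ realizes the pair. Lemma 4 completes the proof. ∎

### 5.3 Proof of part 2

Given a countable ordinal $\xi$, build a tree $T$ with ordinal labels as follows. The root has label $\xi$. A node with label $\zeta$ has infinitely many children with each label less than $\zeta$, and no other children. This tree has no infinite branch. By Lemma 4, $L=L_T$ has no representing measure.

For $f\in\mathcal I$ and $s,t\in T$, put
$$\Lambda_t(f)=\int f\circ F\,d\mu_t+\limsup_{k\to\infty}\frac{f(F(k\mathbf u_t))}{k^2},\qquad G_s(f)=\sup_{t\in T,\ t\succeq s}\Lambda_t(f).$$
The measures $\mu_t$ are discrete, so no measurability of $f$ is needed. We prove by induction on $\eta$ that
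$$L_\eta(f)\le G_s(f)\quad\text{for all }f\in\mathcal I\text{ and all }s\text{ with label at least }\eta. \tag{8}$$

For $\eta=0$, let $b\in P_2$ with $b\le f$. Since $\gamma_t(b\circ F)=\lim_k k^{-2}b(F(k\mathbf u_t))$, formula (6) gives $L(b)\le\Lambda_t(f)$ for every $t\in T$. The limit step is immediate.

For the successor step, let $s$ have label at least $\eta+1$. Let $f_k\downarrow f$, with $f_1\le cw_m$. The polynomial $w_m\circ F$ involves only finitely many variables. So $s$ has a child $s'$ with label $\eta$ such that no $N_t$ with $t\succeq s'$ occurs in $w_m\circ F$.

Let $t\in T$ with $t\succeq s'$. Then $w_m\circ F$ is constant along the ray through $\mathbf u_t$, so the limsup terms in $\Lambda_t(f_k)$ and $\Lambda_t(f)$ vanish. Moreover,
$$\mu_t\le\kappa:=\mu_{s'}+\sum_{r\in T,\ r\succ s'}\alpha_r^+ .$$
The measure $\kappa$ is finite. By the choice of $s'$, the function $w_m\circ F$ is bounded on its atoms. The induction hypothesis gives
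$$L_\eta(f_k)\le G_{s'}(f_k)\le G_{s'}(f)+\int(f_k-f)\circ F\,d\kappa .$$
The last integral tends to $0$ by dominated convergence. Hence $\inf_kL_\eta(f_k)\le G_{s'}(f)\le G_s(f)$, which proves (8) for $\eta+1$.

Taking $s=\emptyset$, $\eta=\xi$ and $f=0$ in (8) gives $L_\xi(0)=0$. ∎
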